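# Uniqueness in every dimension and global well-posedness in three dimensions for the perovskite drift–diffusion system with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glitzky and Liero proved uniqueness of weak solutions for a drift–diffusion model of perovskite solar cells. Their theorem requires two space dimensions, constant densities of states, and compatible initial data in $W^{1,\lambda}$ with $\lambda>2$. We prove uniqueness in the same solution class in every dimension $d\ge2$, for bounded measurable coefficients and bounded measurable initial data. We also prove Lipschitz dependence on the initial data in the dual norm of $H^1$. For Fermi–Dirac and Blakemore statistics in three dimensions, we show that the solution exists for all time. No higher integrability of gradients is assumed or used.

## 1. The problem and the results

### 1.1 The model

Let $I=\{n,p\}\cup I_0$, where $I_0$ is a finite set of vacancy species. The charge numbers are $z_n=-1$, $z_p=1$, and $z_i\in\mathbb Z$ for $i\in I_0$. Electrons and holes move in $\Omega_n=\Omega_p=\Omega\subset\mathbb R^d$, and vacancies move in $\Omega_i=\Omega_0\subset\Omega$. Densities are extended by zero. The system studied in [AGL, GL] is
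$$
\begin{aligned}
-\operatorname{div}(\varepsilon\nabla\psi)&=Q_0+\sum_{i\in I}z_iu_i&&\text{in }\Omega,\\
\partial_tu_i&=\operatorname{div}\big(u_i\mu_i\nabla(v_i+z_i\psi)\big)+f_i,\qquad u_i=N_iF_i(v_i)&&\text{in }\Omega_i,
\end{aligned}\tag{1}
$$
where $f_i=0$ for $i\in I_0$ and
$$f_n=f_p=G-R,\qquad R=r_0(x,u_n,u_p)\,u_nu_p\,(1-e^{-v_n-v_p}).$$
The constant band-edge shifts $\zeta_i$ of [GL] are absorbed in $F_i$.

On $\Gamma_D\subset\partial\Omega$ we prescribe $\psi=\psi^D$ and, for $i=n,p$, $v_i=v_i^D:=z_i(\varphi^D-\psi^D)$. All other boundary conditions are no-flux conditions. For $i\in I_0$ we set $v_i^D=0$ for notational convenience.

Let $O$ be a bounded domain and let $\Gamma\subset\partial O$ be closed. The pair $(O,\Gamma)$ is *regular* in the sense of Gröger [Gr] if each point of $\partial O$ has an open neighbourhood $U$ with the following property. There is a bi-Lipschitz map of $U$ onto the unit ball $B$ that takes $U\cap O$ onto $B\cap\{x_d<0\}$ and takes $U\cap\Gamma$ onto one of
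$$\emptyset,\qquad B\cap\{x_d=0\},\qquad B\cap\{x_d=0,\ x_1\le0\}.\tag{2}$$
Let $H^1_\Gamma(O)$ be the space of $H^1(O)$ functions with zero trace on $\Gamma$. Put $V=V_n=V_p=H^1_{\Gamma_D}(\Omega)$, and $V_i=H^1(\Omega_0)$ for $i\in I_0$.

Our hypotheses are as follows.

* **(H1)** $d\ge2$, the pairs $(\Omega,\Gamma_D)$ and $(\Omega_0,\emptyset)$ are regular, and $\Gamma_D$ has positive surface measure.
* **(H2)** $N_i,\mu_i,\varepsilon$ are bounded, measurable and uniformly positive functions of $x$. The coefficients $\mu_i,\varepsilon$ may be symmetric matrices. Moreover $Q_0\in L^\infty(\Omega)$ and $\psi^D,\varphi^D\in W^{1,\infty}(\Omega)$.
* **(H3)** $F_i\in C^{1,1}_{\rm loc}(\mathbb R)$, $F_i'>0$ and $F_i(-\infty)=0$. For $i=n,p$, we have $F_i'(s)\le F_i(s)\le ce^s$ and $s\le c(1+F_i(s))$. For $i\in I_0$, we have $F_i(+\infty)=1$ and $c^{-1}e^{-s}\le F_i'(s)\le ce^{-s}$ for $s\ge0$.
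* **(H4)** $0\le G\in L^\infty((0,\infty)\times\Omega)$. The function $r_0\ge0$ is bounded and measurable, and it is locally Lipschitz in $(u_n,u_p)$, uniformly in $x$.
* **(H5)** $u_i(0)=N_iF_i(v_i^0)$ with $v_i^0\in L^\infty(\Omega_i)$.

These are the hypotheses (A1)–(A4) of the existence theory in [AGL, GL], without the restriction $d=2$ and with local Lipschitz continuity of $F_i'$ and $r_0$ added. They include the physical statistics. Up to shifts, these are the Fermi–Dirac integral $\mathcal F_{1/2}$ for $i=n,p$ and the Blakemore function $(1+e^{-s})^{-1}$ for $i\in I_0$.

A **solution** on $[0,T]$ satisfies
$$v_i\in L^\infty((0,T)\times\Omega_i),\quad v_i-v_i^D\in L^2(0,T;V_i),\quad u_i\in H^1(0,T;V_i^*),\quad \psi(t)-\psi^D\in V,$$
and solves (1) weakly, with test functions in $V$ and $V_i$ respectively. This is the solution class of Problem (P) in [GL]. The additional component of (P) is equivalent to the time derivative of the Poisson equation, as one sees by testing (P) with $(\phi,(-z_i\phi)_{i\in I})$. The initial value of every solution satisfies (H5).

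### 1.2 Previous results

For $d=2$, Abdel, Glitzky and Liero [AGL] proved global existence. Glitzky and Liero [GL, Theorem 4.1] proved uniqueness for $d=2$ under their additional assumption (A5), which requires:

* strong Lipschitz domains;
* constant $N_i$;
* initial densities in $W^{1,\lambda}$, $\lambda>2$, that match the Dirichlet data;
* $F_i\in C^2$ and locally Lipschitz $r_0$.

Jüngel and Nguyễn [JN] recently proved global existence and uniqueness for the related three-species memristor system with bounded initial data. Their setting is $d=2$, with constant coefficients and linear diffusion.

For $d=3$, Herda, Jüngel and Portisch [HJP] constructed global weak solutions of low regularity for Fermi–Dirac and Blakemore statistics, with constant coefficients and no recombination. They proved boundedness under the assumption that the Poisson problem has $W^{1,r}$ regularity for some $r>3$. Their theorems do not address uniqueness. For the system without vacancies, Disser and Rehberg [DR] proved well-posedness locally in time, also under a $W^{1,r}$ assumption with $r>3$. Such regularity fails in general for bounded measurable coefficients [Me].

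Earlier uniqueness results with nonlinear statistics assume extra smoothness of the solutions [GG], or treat one species under a monotonicity condition on $F''/F'$ [GS].

### 1.3 New results

**Theorem 1 (uniqueness and stability).** *Assume (H1)–(H4), with any $d\ge2$. Consider two solutions on $[0,T]$ with $|v_i|,|\hat v_i|\le M$, and put $\bar u_i=u_i-\hat u_i$. Then*
$$
\begin{aligned}
&\sup_{0\le t\le T}\Big[\|\psi(t)-\hat\psi(t)\|_{H^1}^2+\sum_i\big(\|\bar u_i(t)\|_{V_i^*}^2+t\|\bar u_i(t)\|_{L^2}^2\big)\Big]\\
&\qquad+\sum_i\int_0^T\Big(\|\bar u_i\|_{L^2}^2+t\|\nabla(\bar u_i/N_i)\|_{L^2}^2\Big)dt\ \le\ C\sum_i\|\bar u_i(0)\|_{V_i^*}^2,
\end{aligned}
$$
*where $C$ depends only on $T$, $M$ and the data in (H1)–(H4). In particular, there is at most one solution with a given initial value.*

**Theorem 2 (existence).** *Assume (H1)–(H5).*

*(a) For every $d\ge2$ there is a unique maximal solution, defined on an interval $[0,T_*)$ with $T_*>0$. If $T_*<\infty$, then*
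$$\sup_{t<T_*}\|u_p(t)-u_n(t)\|_{L^m}=\infty\qquad\text{for every }m>d/2.$$

*(b) Suppose that $F_n(s),F_p(s)\le c(1+s)^\theta$ for $s\ge0$, where $\theta>0$ and $(d-2)\theta<2$. Then $T_*=\infty$. On each $[0,T]$, the $v_i$ are bounded in terms of $T$, the data and $\max_i\|v_i^0\|_{L^\infty}$.*

Since $\mathcal F_{1/2}$ has growth exponent $\theta=3/2$, we obtain the following.

**Corollary.** *Under (H1), (H2), (H4) and (H5), the three-dimensional model with Fermi–Dirac and Blakemore statistics has exactly one global solution. On bounded time intervals the densities are bounded above and away from zero, the vacancies stay away from saturation, and the estimate of Theorem 1 holds.*

Theorem 1 removes the dimension restriction from [GL]. It is also new for $d=2$, since it removes the first three items of (A5) and weakens the fourth.

For initial data as in (H5), Theorem 2 gives bounded solutions in three dimensions without the $W^{1,r}$ assumption of [HJP]. We do not claim global existence for Boltzmann statistics in $d=3$, or uniqueness among the possibly unbounded solutions of [HJP].

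**Method.** An $L^2$ estimate for the difference $h$ of two normalized densities $w,\hat w$ produces the terms $\int h^2|\nabla\psi|^2$ and $\int h^2|\nabla w|^2$. We control both by continuity of $\psi$ and $w$, rather than by integrability of their gradients. For rough initial data this leaves a non-integrable term $t^{-1}\|h\|_{L^2}^2$. We multiply the estimate by $t$ and absorb that term in the dissipation of an $H^{-1}$ estimate.

Several ingredients are classical: the $H^{-1}$ method [Br], Caccioppoli's inequality, Moser–Alikakos iteration [Al], and the free energy estimate [GG, AGL]. Weights depending on a solution of small oscillation are familiar from uniqueness proofs for harmonic maps [JK].

## 2. Linear tools

We write $\|\cdot\|_q$ for the spatial $L^q$ norm and $\|\cdot\|=\|\cdot\|_2$. Positive constants $c,C$ may change from line to line.

In this section $(O,\Gamma)$ is regular. The scalar $N(x)$ and the symmetric matrix $A(t,x)$ are measurable and lie between $\Lambda^{-1}$ and $\Lambda$. The domain $O$ has an extension operator that is bounded on both $L^2$ and $H^1$, so the usual Sobolev inequalities hold on it.

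For $P,f\in L^2((0,T)\times O)$ and $y(0)\in L^2(O)$, the problem
$$\partial_t(Ny)=\operatorname{div}(A\nabla y+P)+f\quad\text{in }H^1_\Gamma(O)^*\tag{3}$$
has a unique solution $y\in L^2(0,T;H^1_\Gamma)\cap C([0,T];L^2)$. This is Lions' theorem with pivot space $L^2(N\,dx)$. If $P=0$ and $f=0$, testing with truncations gives $|y|\le\|y(0)\|_\infty$.

**Chain rule.** Let $y=(y_1,\dots,y_l)$ have bounded components in $L^2(0,T;H^1)\cap C([0,T];L^2)$. Let $K$ be $C^{1,1}$ on a compact box containing the values of $y$, and let $y^\eta$ denote the time mollifications of $y$. Suppose that for each $k$ one of the following holds:

* $\partial_ty_k\in L^2(0,T;L^2)$;
* $\partial_t(Ny_k)\in L^2(0,T;(H^1_\Gamma)^*)$, and $\partial_kK(y^\eta)$ has zero trace on $\Gamma$.

Then $\int NK(y)$ is absolutely continuous, and
$$\frac d{dt}\int NK(y)=\sum_k\langle\partial_t(Ny_k),\partial_kK(y)\rangle.$$
Indeed, the identity holds for $y^\eta$. On compact subintervals of $(0,T)$, the time derivatives converge strongly and $\partial_kK(y^\eta)$ converges weakly in $L^2(H^1)$. Continuity in $L^2$ gives the endpoints.

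Our Dirichlet data do not depend on time, so mollification preserves them. This gives the trace condition in each application below.

### 2.1 Hölder estimates

We use two interior estimates of De Giorgi–Nash–Moser type.

* Suppose $A=A(x)$ and $-\operatorname{div}(A\nabla y)=f+\operatorname{div}P$ in a ball, and let $m>d/2$. Then a Hölder norm of $y$ on any smaller concentric ball is at most $C(\|y\|+\|f\|_m+\|P\|_\infty)$ [GT, Theorem 8.24].
* Suppose $y$ is a bounded weak solution of $N\partial_ty=\operatorname{div}(A\nabla y)$ in $\mathcal C_{r'}=(t_0-r'^2,t_0)\times B_{r'}$. Then $\operatorname{osc}_{\mathcal C_r}y\le C(r/r')^\beta\sup|y|$ for $r\le r'$, where $C$ and $\beta>0$ depend only on $d$ and $\Lambda$. With the weight $N$, this is the Hölder estimate given by the parabolic Harnack inequality of [St] (see also [LS]). That inequality applies because $N\,dx$ is comparable to Lebesgue measure.

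**Lemma 3.** *There are $C$ and $\beta>0$, depending only on $(O,\Gamma)$, $\Lambda$ and, in (a), $m>d/2$, with the following properties.*

*(a) If $A=A(x)$ and $y\in H^1_\Gamma$ solves $-\operatorname{div}(A\nabla y)=f+\operatorname{div}P$ in $(H^1_\Gamma)^*$, then*
$$\|y\|_{C^\beta(\overline O)}\le C(\|y\|+\|f\|_m+\|P\|_\infty).$$

*(b) If $y$ solves (3) with $P=0$, $f=0$, $|y|\le M$ and $T\le1$, then for $0<s,t\le T$ and $x,x'\in O$,*
$$|y(t,x)-y(s,x')|\le CM\left(\frac{|t-s|+|x-x'|^2}{\min(s,t)}\right)^{\beta/2}.$$

*Proof.* Bi-Lipschitz changes of the space variable preserve both classes of equations. In a boundary chart of the first type in (2), extend $y$ by even reflection. In a chart of the second type, use odd reflection.

In a chart of the third type, first halve the polar angle in the $(x_1,x_d)$-plane. This bi-Lipschitz map preserves $|x|$ and takes the half ball onto a quarter ball with one Neumann face and one Dirichlet face. Reflect evenly in the first face and oddly in the second.

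In each case we obtain a weak solution of an equation of the same class in the full ball. Cover $\overline O$ by compact parts of finitely many charts and interior balls, and apply the interior estimates. In (b), take $r'=c\sqrt{\min(s,t)}$. When the two points are at parabolic distance at least $cr'$, the claim follows from $|y|\le M$. ∎

### 2.2 A form bound for the electric field

**Lemma 4.** *Let $m>d/2$, and let $\psi\in\psi^D+V$ solve $-\operatorname{div}(\varepsilon\nabla\psi)=Q$ in $V^*$ with $\|Q\|_m\le M$. Let $O\subset\Omega$. Then $\|\psi\|_\infty\le C$, and $g=1+|\nabla\psi|$ satisfies*
$$\int_Og^2\phi^2\le Cs^\alpha\big(\|\nabla\phi\|^2+s^{-1}\|\phi\|^2\big)\qquad\text{for }\phi\in H^1(O),\ 0<s\le1.\tag{4}$$
*Here $C$ and $\alpha\in(0,1]$ depend only on $m$, $M$, $O$ and the data.*

*Proof.* Since $L^m\subset V^*$, the function $\psi_0=\psi-\psi^D$ is bounded in $V$. By Lemma 3(a) it is bounded in $C^\alpha(\overline\Omega)$, and we may take $\alpha\le\min(1,2-d/m)$. By extension, density and Fatou's lemma, it suffices to prove (4) for $O=\Omega$ and smooth $\phi$.

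Put $r=\sqrt s$. Choose smooth functions $\eta_j$, with supports of diameter at most $r$, such that $\sum\eta_j^2=1$ and $\sum|\nabla\eta_j|^2\le Cr^{-2}$ on $\overline\Omega$. Pick $x_j\in\overline\Omega\cap\operatorname{supp}\eta_j$, taking $x_j\in\Gamma_D$ whenever possible.

With $\phi_j=\eta_j\phi$, the function $(\psi_0-\psi_0(x_j))\phi_j^2$ belongs to $V$. On its support, $|\psi_0-\psi_0(x_j)|\le Cr^\alpha$. Testing with it and using Young's inequality gives
$$\int|\nabla\psi|^2\phi_j^2\le C\int\big(\phi_j^2+r^{2\alpha}|\nabla\phi_j|^2+r^\alpha|Q|\phi_j^2\big).$$
Summing over $j$,
$$\int g^2\phi^2\le Cr^{2\alpha}\big(\|\nabla\phi\|^2+r^{-2}\|\phi\|^2\big)+Cr^\alpha\int|Q|\phi^2.$$
By the Hölder, Gagliardo–Nirenberg and Young inequalities,
$$\int|Q|\phi^2\le C\|\phi\|_{H^1}^{d/m}\|\phi\|^{2-d/m}\le Cr^{2-d/m}\big(\|\nabla\phi\|^2+r^{-2}\|\phi\|^2\big).$$
Since $\alpha\le2-d/m$, this proves (4). ∎

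### 2.3 Supremum bounds

In the next two lemmas, $g(t,\cdot)\ge1$ satisfies (4) for a.e. $t$, with fixed constants. The bounds may depend on those constants, on $O$ and on $\Lambda$.

**Lemma 5.** *Let $\sigma\in\{0,1\}$. Let $y\in L^2(0,T;H^1)\cap C([0,T];L^2)$ be bounded and nonnegative, with $y(0)=0$. Suppose that, for every $q\ge2$, the function $\int Ny^q$ is absolutely continuous and*
$$\frac d{dt}\int Ny^q+\frac1L\big\|\nabla y^{(q+\sigma)/2}\big\|^2\le Lq^2\int g^2(1+y^{q+\sigma}).\tag{5}$$

*(a) If $\sigma=0$, then $y\le\Pi(L,T)$, where $\Pi$ is nondecreasing in $T$ and $\Pi(L,T)\to1$ as $T\to0$.*

*(b) If $\sigma=1$, then $y$ is bounded in terms of $L$, $T$ and $\sup_t\|y(t)\|_1$.*

*Proof.* Put $\phi=y^{(q+\sigma)/2}$. By (4), $\int g^2\le C$. Applying (4) to $\phi$, with $s^\alpha=c/q^2$ and $c$ small, gives
$$\frac d{dt}\int Ny^q+\frac1{2L}\|\nabla\phi\|^2\le Cq^{2/\alpha}(1+\|\phi\|^2).\tag{6}$$
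Nash's inequality reads
$$\|\phi\|^2\le\eta\|\nabla\phi\|^2+C\eta^{-d/2}\|\phi\|_1^2,\qquad0<\eta\le1.\tag{7}$$
Hence $\frac d{dt}\int Ny^q\le Cq^\kappa(1+\|\phi\|_1^2)$, with $C$ and $\kappa$ independent of $q$. The quantities $S(q)=\max\{1,\sup_t\int Ny^q\}$ therefore satisfy
$$S(q)\le(1+CTq^\kappa)\,S\big((q+\sigma)/2\big)^2.$$
Iterate along $q_j=2^j+\sigma$, for which $(q_j+\sigma)/2=q_{j-1}$. Start from $q_1=2$ if $\sigma=0$, and from $q_0=2$ if $\sigma=1$. This yields
$$y\le\liminf_{j\to\infty}S(q_j)^{2^{-j}}\le S(2)\prod_{j\ge1}(1+CTq_j^\kappa)^{2^{-j}}.$$
The product is finite, and it tends to $1$ as $T\to0$.

If $\sigma=0$, then (6) with $q=2$ and Gronwall's lemma give $S(2)\le e^{CT}$. This proves (a).

If $\sigma=1$ and $q=2$, then $\phi=y^{3/2}$, and Hölder's inequality gives $\|\phi\|_1^2\le\|y\|_1^{3/2}\|\phi\|$. By (7), $\|\phi\|^2\le2\eta\|\nabla\phi\|^2+C_\eta\|y\|_1^3$. Now (6) gives $S(2)\le1+CT(1+\sup_t\|y\|_1^3)$, which proves (b). ∎

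**Lemma 6.** *For all $M,\delta>0$ there is $\tau\in(0,1]$ with the following property. If $y$ solves (3) with $y(0)=0$, $|P|\le Mg$ and $|f|\le M$, then $|y|\le\delta$ for $t\le\min(\tau,T)$.*

*Proof.* The solution depends continuously on $P\in L^2$. Replacing $P$ by $P1_{\{|P|\le j\}}$, we may therefore assume that $P$ is bounded.

Then $y$ is bounded. Indeed, testing with $(\pm y-k)_+$ and using the embedding of $L^\infty(L^2)\cap L^2(H^1)$ into $L^{2+4/d}$ gives
$$(l-k)^2\,|\{\pm y>l\}|^{d/(d+2)}\le C\,|\{\pm y>k\}|\qquad(l>k\ge0),$$
and Stampacchia's iteration lemma applies.

For $Y=(\pm2y/\delta)_+$ and $q\ge2$, the chain rule gives
$$\frac d{dt}\int NY^q+\frac{q(q-1)}\Lambda\int Y^{q-2}|\nabla Y|^2\le\frac{2M}\delta\int\Big(q(q-1)\,gY^{q-2}|\nabla Y|+qY^{q-1}\Big).$$
By Young's inequality, $Y$ satisfies (5) with $\sigma=0$ and $L=L(M,\delta,\Lambda)$. Choose $\tau$ such that $\Pi(L,\tau)\le2$. ∎

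## 3. Uniqueness and stability

Put
$$w_i=u_i/N_i,\qquad w_i^D=F_i(v_i^D),\qquad a_i=N_i\mu_i,\qquad b_i(w)=\frac{w}{F_i'(F_i^{-1}(w))}.$$
Then (1) becomes
$$
\begin{gathered}
\partial_t(N_iw_i)=\operatorname{div}J_i+f_i(t,x,w),\qquad J_i=a_i\big(b_i(w_i)\nabla w_i+z_iw_i\nabla\psi\big),\\
-\operatorname{div}(\varepsilon\nabla\psi)=Q_0+\sum_iz_iN_iw_i.
\end{gathered}\tag{8}
$$
We prove stability for all systems of this form. No monotonicity of $b_i$ and no sign condition on $f_i$ is needed.

**Theorem 7.** *Let $\Omega,\Gamma_D,\varepsilon,Q_0,\psi^D$ be as in (H1) and (H2). For $i$ in a finite index set, assume:*

* *$(\Omega_i,\Gamma_i)$ is regular, $\Omega_i\subset\Omega$, $V_i=H^1_{\Gamma_i}(\Omega_i)$, $w_i^D\in W^{1,\infty}(\Omega_i)$ and $z_i\in\mathbb R$;*
* *the scalar $N_i(x)$ and the symmetric matrix $a_i(x)$ are bounded, measurable and uniformly positive;*
* *$b_i$ is positive and Lipschitz on a compact interval $W_i$;*
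* *for arguments $w_j\in W_j$, the measurable function $f_i$ is bounded and Lipschitz in $w$, uniformly in $(t,x)$.*

*Let $w,\hat w$ be weak solutions of (8) on $[0,T]$ whose components take values in $W_i$ and belong to $w_i^D+L^2(0,T;V_i)$. Put $h_i=w_i-\hat w_i$. Then*
$$\sum_i\Big[\sup_t\big(\|N_ih_i\|_{V_i^*}^2+t\|h_i\|^2\big)+\int_0^T\big(\|h_i\|^2+t\|\nabla h_i\|^2\big)dt\Big]\le C\sum_i\|N_ih_i(0)\|_{V_i^*}^2,$$
*where $C$ depends only on $T$ and the listed data.*

This implies Theorem 1. Take $W_i=[F_i(-M),F_i(M)]$, on which $b_i$ and $f_i$ are Lipschitz by (H3) and (H4). In the model, restriction to $\Omega_i$ maps $V$ into $V_i$. The Poisson equation therefore gives $\|\psi-\hat\psi\|_{H^1}\le C\sum_i\|\bar u_i\|_{V_i^*}$.

In the rest of this section, constants depend only on the data of Theorem 7. The equations imply $\partial_t(N_iw_i)\in L^2(0,T;V_i^*)$, and hence $w_i\in C([0,T];L^2)$. The charge density is bounded, so $g=1+|\nabla\psi|$ satisfies (4) on each $\Omega_i$, uniformly in time.

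### 3.1 Uniform approximation at the parabolic scale

**Lemma 8.** *For every $\delta>0$ there are $\tau\in(0,1]$ and $C_\delta$, independent of the solution, with the following property. For each $i$ there is a function $\tilde w_i$, Lipschitz away from $t=0$, such that*
$$|w_i-\tilde w_i|\le\delta,\qquad|\partial_t\tilde w_i|+|\nabla\tilde w_i|^2\le C_\delta/t$$
*a.e. in $(0,\min(\tau,T))\times\Omega_i$.*

*Proof.* Drop the index $i$ and freeze the coefficient $A=ab(w)$. Write $w-w^D=y+y_1$, where $y$ solves (3) with $P=0$, $f=0$ and $y(0)=w(0)-w^D$. Then $|y|\le M$ for a constant $M$ that depends only on the data.

The remainder $y_1$ solves (3) with zero initial value, bounded source, and $P=A\nabla w^D+zaw\nabla\psi$. By Lemma 6, $|y_1|\le\delta/2$ for $t\le\tau':=\min(\tau,T)$, with a suitable $\tau$.

For $L\ge2M$ define
$$\tilde y(t,x)=\inf_{0<s\le\tau',\ x'\in\Omega_i}\{y(s,x')+L\ell\},\qquad\ell=\Big|\log\frac ts\Big|+\frac{|x-x'|}{\sqrt s}.$$
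Clearly $\tilde y\le y$, and only points with $\ell\le2M/L\le1$ matter in the infimum. For such points $s\ge t/e$, and
$$\frac{|t-s|+|x-x'|^2}{\min(s,t)}\le e^\ell-1+e\ell^2\le5\ell.$$
Lemma 3(b) thus gives $0\le y-\tilde y\le CM(M/L)^{\beta/2}$. Fix $L$ so large that this is at most $\delta/2$.

The function $\tilde y$ is $L$-Lipschitz in $\log t$. For fixed $t$ the infimum may be restricted to $s\ge t/e$, so $\tilde y$ is $L\sqrt{e/t}$-Lipschitz in $x$. Take $\tilde w=w^D+\tilde y$. ∎

### 3.2 Proof of Theorem 7

We first work with $0<t\le\min(1,T)$. Put
$$\mathsf H=\sum_i\|h_i\|^2,\qquad\mathsf D=\sum_i\|\nabla h_i\|^2.$$
A bar denotes the difference of a quantity for the two solutions. The Poisson equation and the Lipschitz condition on $f_i$ give
$$\|\nabla\bar\psi\|^2+\sum_i\|\bar f_i\|^2\le C\,\mathsf H.\tag{9}$$
Let $\Phi_i'=b_i$ and $k_i=\Phi_i(w_i)-\Phi_i(\hat w_i)$. Then $k_i\in V_i$ for a.e. $t$, $|k_i|\le C|h_i|$ and $k_ih_i\ge ch_i^2$. The difference of the fluxes is
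$$\bar J_i=a_i\nabla k_i+P_i,\qquad P_i=z_ia_i(h_i\nabla\psi+\hat w_i\nabla\bar\psi).$$
By (9), and by (4) with $s=t$,
$$\mathsf H+\sum_i\|P_i\|^2\le Ct^{\alpha-1}(t\mathsf D+\mathsf H).\tag{10}$$

**Step 1: the dual estimate.** Give $V_i$ the equivalent inner product
$$(\phi,\phi')_i=\int(a_i\nabla\phi\cdot\nabla\phi'+\phi\phi').$$
Define $\xi_i\in H^1(0,T;V_i)$ by $(\xi_i,\phi)_i=\int N_ih_i\phi$ for $\phi\in V_i$. Then $\mathsf X=\sum_i(\xi_i,\xi_i)_i$ is comparable to $\sum_i\|N_ih_i\|_{V_i^*}^2$.

Test the difference of the equations with $\xi_i$, and use $\int a_i\nabla k_i\cdot\nabla\xi_i=\int N_ih_ik_i-\int k_i\xi_i$. This gives
$$\frac12\mathsf X'+\sum_i\int N_ih_ik_i=\sum_i\int\big((k_i+\bar f_i)\xi_i-P_i\cdot\nabla\xi_i\big).$$
By (9) and (10), there is $c_0>0$ such that
$$\mathsf X'+c_0\mathsf H\le Ct^{(\alpha-1)/2}(t\mathsf D+\mathsf H)^{1/2}\,\mathsf X^{1/2}.\tag{11}$$

**Step 2: a weighted $L^2$ estimate.** Let $\lambda\ge1$ be a constant, to be fixed below. Apply Lemma 8 with $\delta=1/\lambda$, and for $0<t\le\min(\tau,T)$ set
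$$\omega_i=w_i-\tilde w_i,\qquad\rho_i=1+\lambda\omega_i^2,\qquad\mathsf E=\frac12\sum_i\int N_i\rho_ih_i^2.$$
Then
$$\lambda|\omega_i|\le1,\qquad1\le\rho_i\le2,\tag{12}$$
so $\mathsf E$ is comparable to $\mathsf H$.

Drop the index $i$. We apply the chain rule to $(w,\hat w,\tilde w)$ away from $t=0$. All test functions contain the factor $h$, so they vanish on $\Gamma_i$. We obtain
$$
\begin{aligned}
\frac d{dt}\,\frac12\int N\rho h^2&=\langle\partial_t(Nh),\rho h\rangle+\lambda\langle\partial_t(Nw),\omega h^2\rangle-\lambda\int N\omega h^2\,\partial_t\tilde w\\
&=-\int\mathcal B+\int\bar f\rho h+\lambda\int(f-N\partial_t\tilde w)\,\omega h^2,
\end{aligned}\tag{13}
$$
where
$$\mathcal B=\rho\,\bar J\cdot\nabla h+2\lambda\omega h\,(\bar J\cdot\nabla\omega+J\cdot\nabla h)+\lambda h^2J\cdot\nabla\omega.$$

We estimate $\mathcal B$ pointwise in terms of
$$U=|\nabla h|,\qquad B=|h||\nabla w|,\qquad Z=|h|(g+|\nabla\tilde w|)+|\nabla\bar\psi|.$$
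Since $\bar J=ab(\hat w)\nabla h+a(b(w)-b(\hat w))\nabla w+P$ and $b$ is Lipschitz,
$$|\bar J-ab(\hat w)\nabla h|+|hJ|+|h\nabla\omega|\le C(B+Z).$$
Let $\nu>0$ be a common lower ellipticity bound for the matrices $a_ib_i$. By (12),
$$
\begin{aligned}
\rho\,\bar J\cdot\nabla h&\ge\nu U^2-C(B+Z)U,\\
\big|2\lambda\omega h\,(\bar J\cdot\nabla\omega+J\cdot\nabla h)\big|&\le C(U+B+Z)(B+Z),\\
h^2J\cdot\nabla\omega&\ge\nu B^2-C(B+Z)Z.
\end{aligned}
$$
The constants in these three inequalities are **independent of $\lambda$**. Young's inequality gives
$$\mathcal B\ge\frac\nu2U^2+\Big(\frac{\lambda\nu}2-C_*\Big)B^2-C\lambda Z^2,$$
with $C_*$ independent of $\lambda$. Now fix $\lambda=\max\{1,2C_*/\nu\}$. Then $\mathcal B\ge\frac\nu2U^2-CZ^2$.

By Lemma 8, (9), and (4) with $s=t$,
$$\sum_i\|Z_i\|^2\le Ct^\alpha\mathsf D+C\mathsf H/t.$$
The last two integrals in (13) are at most $C\mathsf H/t$, by (9), (12) and Lemma 8. Hence
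$$\mathsf E'+\frac\nu2\mathsf D\le Ct^\alpha\mathsf D+\frac Ct\mathsf H.$$
Decrease $\tau$ so that $C\tau^\alpha\le\nu/4$. Multiplying by $t$ and using $\mathsf E\le C\mathsf H$, we get
$$(t\mathsf E)'+\frac\nu4\,t\mathsf D\le C_1\mathsf H.\tag{14}$$

**Step 3: combining the estimates.** Put $\gamma=(C_1+1)/c_0$ and $\mathsf Y=\gamma\mathsf X+t\mathsf E$. By (11) and (14),
$$\mathsf Y'+\frac\nu4\,t\mathsf D+\mathsf H\le Ct^{(\alpha-1)/2}(t\mathsf D+\mathsf H)^{1/2}\,\mathsf X^{1/2}.$$
Young's inequality gives
$$\mathsf Y'+c\,(t\mathsf D+\mathsf H)\le Ct^{\alpha-1}\mathsf Y.$$
The function $t^{\alpha-1}$ is integrable at zero. Since $\mathsf E$ is bounded, $\mathsf Y(t)\to\gamma\mathsf X(0)$ as $t\to0$. Gronwall's lemma proves the theorem on $[0,\min(\tau,T)]$.

The constants, including $\tau$, do not depend on the starting time. Applying the estimate successively from the times $j\tau/2$ proves it on $[0,T]$. ∎

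## 4. Proof of Theorem 2

We keep the notation of (8). With $\chi_i=v_i+z_i\psi$, the fluxes are $J_i=w_ia_i\nabla\chi_i$.

### 4.1 Local existence

Let $M$ bound all $|v_i^0|$ and $|v_i^D|$. Let $\mathcal K$ be the closed convex set of all $w^*\in\prod_iL^2((0,\tau)\times\Omega_i)$ with
$$F_i(-M-1)\le w_i^*\le F_i(M+1).$$
Given $w^*\in\mathcal K$, let $\psi^*$ be the corresponding potential. Let $w_i\in w_i^D+L^2(0,\tau;V_i)$ solve the linear problem
$$\partial_t(N_iw_i)=\operatorname{div}\big(a_ib_i(w_i^*)\nabla w_i+z_ia_iw_i^*\nabla\psi^*\big)+f_i(t,x,w^*),\qquad w_i(0)=F_i(v_i^0).$$

If the drift and source terms are omitted, the solution lies in $[F_i(-M),F_i(M)]$ by the maximum principle. By Lemmas 4 and 6, those terms change the solution by at most any prescribed $\delta$, provided $\tau$ is small. Thus $w^*\mapsto w$ maps $\mathcal K$ into itself for some $\tau>0$ that depends only on $M$ and the data.

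On the image, $w_i$ is bounded in $L^2(H^1)$ and $\partial_t(N_iw_i)$ is bounded in $L^2(V_i^*)$. The image is therefore relatively compact in $L^2$, by the Aubin–Lions lemma.

The map is also continuous. If a sequence $w^*$ converges in $L^2$, then along a subsequence the coefficients converge boundedly a.e., and the drift fields and sources converge in $L^2$. Every limit point of the images then solves the limiting linear problem, whose solution is unique.

Schauder's theorem gives a solution on $[0,\tau]$. By Theorem 1, local solutions fit together to a unique maximal solution on an interval $[0,T_*)$. The time $\tau$ does not depend on the starting time. Therefore
$$T_*<\infty\quad\Longrightarrow\quad\sup_{t<T_*}\max_i\|v_i(t)\|_\infty=\infty.\tag{15}$$

From now on, fix $T<\infty$ and consider times $t<\min(T,T_*)$. The solution is bounded on compact subintervals of $[0,T_*)$, which justifies the test functions below. The constants may depend on $T$, but not on the subinterval.

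### 4.2 The free energy

Restriction maps $V$ into each $V_i$, so we may differentiate the Poisson equation in time. The reaction terms cancel because $z_n+z_p=0$. Thus $\psi-\psi^D$ is $H^1$ in time with values in $V$, and
$$\int\varepsilon\nabla\partial_t\psi\cdot\nabla\phi=\sum_iz_i\langle\partial_tu_i,\phi\rangle=-\sum_iz_i\int_{\Omega_i}J_i\cdot\nabla\phi\qquad(\phi\in V).\tag{16}$$
Define
$$\mathcal E=\frac12\int\varepsilon\nabla(\psi-\psi^D)\cdot\nabla(\psi-\psi^D)+\sum_i\int_{\Omega_i}N_i\int_{w_i^D}^{w_i}\big(F_i^{-1}(s)-v_i^D\big)\,ds\,dx.$$
Every term is nonnegative. Moreover $\sum_i\|w_i\|_1\le C(1+\mathcal E)$, since $F_i^{-1}(s)\to\infty$ as $s\to\infty$ for $i=n,p$, and $w_i<1$ for $i\in I_0$.

Put $\chi_i^D=v_i^D+z_i\psi^D$. The chain rule, (16) and the identity $v_n^D+v_p^D=0$ give
$$\mathcal E'=\sum_i\langle\partial_tu_i,\chi_i-\chi_i^D\rangle=-\sum_i\int w_ia_i\nabla\chi_i\cdot\nabla(\chi_i-\chi_i^D)+\int(G-R)(v_n+v_p).$$
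Here $R(v_n+v_p)\ge0$, and $G(v_n+v_p)\le C(1+w_n+w_p)$ by (H3). Since $\nabla\chi_i^D$ is bounded, Young's inequality gives
$$\mathcal E'+c\sum_i\int w_i|\nabla\chi_i|^2\le C(1+\mathcal E).$$
By Gronwall's lemma,
$$\sup_t\mathcal E(t)+\sum_i\iint w_i|\nabla\chi_i|^2\,dx\,dt\le C.\tag{17}$$

### 4.3 Bounds for the chemical potentials

**Proposition 9.** *Suppose that $\|u_p(t)-u_n(t)\|_m\le M_1$ for $t<\min(T,T_*)$, with some $m>d/2$. Then all $v_i$ are bounded on this interval, in terms of $m$, $M_1$, $T$, the data and $\max_i\|v_i^0\|_\infty$.*

*Proof.* The vacancy densities are bounded by $N_i$, so the total charge is bounded in $L^m$. By Lemma 4, $\psi$ is bounded and $g=1+|\nabla\psi|$ satisfies (4), both uniformly in time. By (H3) and (H4),
$$-Cw_nw_p\le f_n=f_p\le C.\tag{18}$$

Fix a species and drop its index. Let $\Theta$ be one of the convex functions $w$, $1/w$, $1/(1-w)$. Choose a constant $k\ge1$ that bounds $\Theta(w(0))$ and $\Theta(w^D)$ from above. For $q\ge2$, set
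$$y=(\Theta(w)-k)_+,\qquad K(w)=y^q.$$
On $\{y>0\}$ we have $\Theta=y+k$ and
$$K''=q(q-1)y^{q-2}(\Theta')^2+qy^{q-1}\Theta''.$$
Young's inequality gives $J\cdot\nabla w\ge cb|\nabla w|^2-Cg^2w^2/b$. By the chain rule,
$$\frac d{dt}\int Ny^q+cq(q-1)\int b\,y^{q-2}|\nabla y|^2\le\int_{\{y>0\}}\Big(Cg^2\frac{w^2K''}b+qy^{q-1}\Theta'f\Big).\tag{19}$$
All constants below are independent of $q$.

We use that $b_i\ge1$, which is the inequality $F_i'\le F_i$. For vacancies this inequality is part of assumption (A2) of [GL], and **we include it in (H3) for all $i\in I$**. It holds for the Blakemore function, and Theorem 1 does not need it.

**Step 1: upper bounds for electrons and holes.** Take $\Theta(w)=w$. Then $f\le C$ and
$$w^2K''\le q^2y^{q-2}(y+k)^2\le Cq^2(1+y^q).$$
So (19) implies (5) with $\sigma=0$. Lemma 5(a) bounds $w_n$ and $w_p$ from above.

**Step 2: lower bounds for all species.** Take $\Theta(w)=1/w$. Then $w^2(\Theta')^2=\Theta^2$ and $w^2\Theta''=2\Theta$, so again $w^2K''\le Cq^2(1+y^q)$. By (18) and Step 1, $f\ge-Cw$, and hence $\Theta'f\le C\Theta$. Thus (5) holds with $\sigma=0$. Lemma 5(a) bounds every $1/w_i$ from above.

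**Step 3: an exponential moment for the vacancies.** Let $i\in I_0$. We claim that
$$\sup_t\int_{\Omega_0}e^{v}\le C.\tag{20}$$
By Step 1, (16) and (17),
$$\int\|\partial_t\psi\|^2\,dt\le C\sum_j\int\|J_j\|^2\,dt\le C.\tag{21}$$

Mass is conserved, so $\int N(1-w(t))=2m_0$ for a constant $m_0>0$. Choose $v_*\ge0$ with $(1-F(v_*))\int N\le m_0$. Then $\int_{\{v(t)\le v_*\}}N\ge m_0$ for every $t$.

Choose $\ell$ with $\log\ell\ge v_*+\sup|z\psi|$, and put $\phi=(e^\chi-\ell)_+$. This function vanishes on $\{v\le v_*\}$, a set whose measure is bounded below. Since $\Omega_0$ is connected, Poincaré's inequality gives
$$\|\phi\|\le C\|\nabla\phi\|.\tag{22}$$

Consider the locally $C^{1,1}$ function
$$\mathcal G(w,\psi)=\int_{-\infty}^{F^{-1}(w)}\big(e^{2(s+z\psi)}-\ell^2\big)_+F'(s)\,ds.$$
Where the integrand is nonzero we have $s>v_*\ge0$, so $F'(s)$ is comparable to $e^{-(s+z\psi)}$. Consequently
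$$\partial_w\mathcal G=(e^{2\chi}-\ell^2)_+,\qquad|\partial_\psi\mathcal G|\le C\phi,\qquad\mathcal G\ge c(\phi-\ell).$$
The chain rule gives
$$\frac d{dt}\int N\mathcal G+2\int w\,a\nabla\phi\cdot\nabla\phi=\int N\,\partial_\psi\mathcal G\,\partial_t\psi\le C\|\phi\|\,\|\partial_t\psi\|.$$
On $\{\phi>0\}$ we have $w\ge F(0)>0$. By (22) and Young's inequality, $\frac d{dt}\int N\mathcal G\le C\|\partial_t\psi\|^2$. Now (21) bounds $\sup_t\int\phi$, and (20) follows.

**Step 4: separation from saturation.** For $i\in I_0$ take $\Theta(w)=1/(1-w)$, so that $\Theta'=\Theta^2$ and $\Theta''=2\Theta^3$. Since $k\ge\Theta(F(0))$, we have $v>0$ on $\{y>0\}$. By (H3), both $\Theta(w)$ and $b(w)$ are comparable to $e^v$ on that set. Hence $b\ge cy$ there, and
$$\frac{w^2K''}b\le Cq^2\big(y^{q-2}(y+k)^3+y^{q-1}(y+k)^2\big)\le Cq^2(1+y^{q+1}).$$
As $f=0$, (19) implies (5) with $\sigma=1$. By (20), $\sup_t\|y\|_1\le C$. Lemma 5(b) therefore bounds $1/(1-w)$.

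Steps 1, 2 and 4 confine each $w_i$ to a compact subset of the range of $F_i$. This bounds $v_i$. ∎

### 4.4 Conclusion

Theorem 2(a) follows from (15) and Proposition 9.

Under the hypothesis of (b), we have $F_i^{-1}(w)\ge cw^{1/\theta}-1$ for $i=n,p$ and $w\ge F_i(0)$. Hence
$$\int\big(w_n^{1+1/\theta}+w_p^{1+1/\theta}\big)\le C(1+\mathcal E).$$
The condition $(d-2)\theta<2$ says exactly that $m=1+1/\theta>d/2$. By (17), Proposition 9 applies for every finite $T$. It gives the stated bounds, and (15) gives $T_*=\infty$. ∎
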